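# Polar Maps and the Size of Tropicalizations: The Case of Residue Characteristic Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our purpose is to bound the size of a tropicalization in terms of the degrees of the defining polynomials, with no assumption of genericity. The main result is a bound of Bézout type. In residue characteristic zero, the tropicalization of a variety given by equations of degree $d$ in $n$ variables is a union of at most $(2(n+1)d+n)^n$ convex polyhedra. A similar bound holds for semialgebraic sets. The exponent $n$ is optimal. It cannot be reached by polyhedral complexes, which may need $d^{\Omega(n^2)}$ cells.

The polyhedra come from domains of convergence of Puiseux expansions. We bound their number by a Betti number, and this Betti number by the degree of a polar map.

## 1. Introduction

This article continues the quantitative study of tropical sets in [14] and [18]. The tropicalization of a subvariety of a torus is the closure of its image under the coordinatewise valuation. It is a finite union of polyhedra [7], and so is the tropicalization of a semialgebraic set [1], [2], [17]. The problem is to determine how many polyhedra are needed.

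For $n$ variables and degree $d$, Bézout's inequality suggests an answer of order $d^n$. Such an answer is known when the tropicalization can be read off from the given equations. An intersection of $k$ tropical hypersurfaces has at most $2^{n+1}(kd)^n$ faces [14], and there are exact formulas in the transversal case [22]. In general, leading terms cancel and the equations must be replaced by a tropical basis. The bound obtained in this way in [18] is doubly exponential in the dimension. For semialgebraic sets, a bound independent of the coefficients exists [3], but we know of no explicit one in the literature.

We show that no description by a polyhedral complex can give an exponent linear in $n$ (Example 9). The remedy is to let the polyhedra cross each other. We attach one polyhedron to each Puiseux expansion of the coordinate functions. The constant term of an expansion is a linear form on the top de Rham cohomology of an affine variety, and the key point is that distinct forms of this kind are linearly independent.

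Our main result is the following. *Over an algebraically closed valued field of residue characteristic zero, the tropicalization of a variety defined by any number of equations of degree at most $d$ in $n$ variables is a union of at most*
$$N=(2(n+1)d+n)^n$$
*convex polyhedra. Over a real closed field with a convex valuation, the same holds with*
$$N=(8(n+2)(sd+n))^n$$
*for every semialgebraic subset of the positive orthant defined by $s$ polynomials of degree at most $d$. In both cases each polyhedron is an affine image of a polyhedron in $\mathbb R^n$ given by at most $N$ inequalities.*

For fixed $n$, both bounds have the optimal order of growth. Extending scalars to Puiseux series, they apply to logarithmic limit sets over $\mathbb C$ and $\mathbb R$. We do not determine the best dependence on $n$ for fixed $d$, and we do not treat positive residue characteristic or give an algorithm.

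Several ingredients have precedents. Expansions along generic weights go back to McDonald [21], and their cones were studied in [4], [5], [13]. The corresponding piecewise linear subsets of Berkovich spaces are described in [10]. For the Laurent expansions of a rational function attached to the vertices of a Newton polytope [12, Ch. 6], the associated cycles are homologically independent by a theorem of Mkrtchyan and Yuzhakov; see [19]. Proposition 4 is a non-archimedean counterpart for algebraic functions. Generic monomial projections come from [7]. In the real case we use a parametric form of the method of finding real points as critical points of a generic linear form on a hypersurface [6]. For background see [8], [11], [20].

## 2. Puiseux Expansions and Polyhedra

All valuations are real-valued, non-trivial and zero on $\mathbb Q^*$. We fix positive integers $n,d,s$ and use the maximum norm.

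Let $K$ be an algebraically closed valued field, and let $Y\subset (K^*)^r$ be Zariski closed. We write $\operatorname{Trop}(Y)$ for the closure of $v(Y)$ in $\mathbb R^r$. The *weight* at $w$ of a term $cx^\alpha$ is $v(c)+\langle\alpha,w\rangle$. We use three standard facts [20, §§3.2–3.3].

- **(T1)** $\operatorname{Trop}(Y)$ is the set of valuations of points of $Y$ over valued extensions of $K$. It is unchanged when $K$ is extended.
- **(T2)** If $w\notin\operatorname{Trop}(Y)$, some Laurent polynomial vanishing on $Y$ has a unique term of least weight at $w$.
- **(T3)** If $Y$ is irreducible of dimension $n$, then $\operatorname{Trop}(Y)$ is a finite union of $n$-dimensional polyhedra.

**Definition 1.** A subset of $\mathbb R^r$ has *size at most $N$* if it is the union of at most $N$ sets of the form
$$\{Lw+b \mid w\in\mathbb R^n,\ Mw\ge c\},$$
where $b,c$ are real vectors, $L,M$ are rational matrices, and $M$ has at most $N$ rows. We call the matrices $L,M$ the *slopes* of this description.

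**Remark 2.** A set of size at most $N$ meets every convex set in at most $N$ connected components. In particular, if it is finite, it has at most $N$ points.

For $v(t)>0$, the equations $\prod_{k=1}^d(z_j-t^k)=0$, $1\le j\le n$, therefore force $N\ge d^n$. With $\lfloor s/n\rfloor$ such polynomials in each variable, joined by disjunctions, one defines a grid that forces $N\ge(\lfloor s/n\rfloor d)^n$. This is the optimality stated in the introduction.

Our varieties are defined over countable subfields. By (T1), we may replace $K$ by the completion of a countable, algebraically closed, non-trivially valued subfield. Thus we assume that $K$ is complete and that its value group $\Gamma$ is countable.

Call $w\in\mathbb R^n$ *generic* if $\langle\alpha,w\rangle\notin\Gamma$ for all non-zero $\alpha\in\mathbb Q^n$. Generic points are dense. For generic $w$ and an integer $e\ge1$, let $K_{w,e}$ consist of the formal sums
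$$\sum_{\alpha\in\frac1e\mathbb Z^n}c_\alpha x^\alpha,\qquad c_\alpha\in K,$$
in which only finitely many terms have weight below any given bound. The coefficients $\sum_\beta c_\beta c'_{\alpha-\beta}$ of a product are convergent sums in $K$, and their values do not depend on $w$.

Non-zero terms with different exponents have different weights. So a non-zero series has a unique *leading term* of least weight, and this weight defines a valuation $v_w$. The ring $K_{w,e}$ is complete, and the geometric series shows that it is a field.

The union $K_w=\bigcup_eK_{w,e}$ is henselian. It has the same residue field as $K$, and its value group is divisible. In residue characteristic zero, the degree of a finite extension of a henselian field is the product of its ramification index and its residue degree (Ostrowski; see [11]). Hence $K_w$ is algebraically closed.

**Definition 3.** A *chart* is a smooth irreducible affine variety $X$ of dimension $n$, together with units $x_1,\dots,x_n$ of $A=K[X]$ whose differentials form a basis of the module of differentials.

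An *expansion* at a generic point $w$ is a $K$-algebra homomorphism $\phi:A\to K_w$ with $\phi(x_j)=x_j$ for all $j$. Its *class* is the linear form $A\to K$ that sends $g$ to the constant term of $\phi(g)$.

Expansions at $w$ correspond to $K(x)$-embeddings of the function field $K(X)$ into $K_w$. So there are exactly $[K(X):K(x)]$ of them.

The derivations $\theta_j=x_j\,\partial/\partial x_j$ act on $A$ and on $K_w$. They commute with every expansion, because derivations extend uniquely to algebraic extensions in characteristic zero. Every class therefore vanishes on $\sum_j\theta_jA$. Put
$$b(X)=\dim_K\Big(A\big/\sum_j\theta_jA\Big).$$
Multiplication by $\bigwedge_j dx_j/x_j$ identifies this quotient with the $n$-th algebraic de Rham cohomology of $X$. If we embed a countable field of definition into $\mathbb C$, then $b(X)$ is the $n$-th Betti number of the resulting complex manifold [15].

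**Proposition 4.** *Let $X$ be a chart.*

*(a) Distinct classes are linearly independent. In particular, as $w$ ranges over all generic points, at most $b(X)$ classes occur.*

*(b) Let $\phi,\phi'$ be expansions of the same class, possibly at different points. Then for all $g\in A$ and $\alpha\in\mathbb Q^n$, the coefficients of $x^\alpha$ in $\phi(g)$ and $\phi'(g)$ have the same valuation.*

**Proof.** Let $\phi_1,\dots,\phi_m$ be expansions at $w_1,\dots,w_m$. Since $A$ is finitely generated, for some $e$ they define a homomorphism
$$A\longrightarrow \Pi=K_{w_1,e}\times\dots\times K_{w_m,e}.$$
Let $\bar A$ be the closure of its image. It is a subalgebra of $\Pi$.

Let $g\in A$, and write $\phi_i(g)=\sum_\beta c_{i,\beta}x^\beta$. We claim that for every $\alpha\in\frac1e\mathbb Z^n$,
$$g_\alpha:=(c_{1,\alpha}x^\alpha,\dots,c_{m,\alpha}x^\alpha)\in\bar A. \tag{1}$$
Given $T\in\mathbb R$, only finitely many exponents $\beta\neq\alpha$ occur in some $\phi_i(g)$ with weight below $T$ at $w_i$. Choose a polynomial $Q$ over $\mathbb Q$ that vanishes at these exponents and satisfies $Q(\alpha)=1$. Then
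$$\phi_i\big(Q(\theta_1,\dots,\theta_n)g\big)=\sum_\beta Q(\beta)\,c_{i,\beta}\,x^\beta .$$
Each $Q(\beta)$ is rational, so its valuation is non-negative. This series therefore differs from $c_{i,\alpha}x^\alpha$ only by terms of weight at least $T$. Letting $T\to\infty$ proves (1).

Let $\tau:\Pi\to K^m$ be the continuous map that takes constant terms, and let $C$ be the image of $A$ in $K^m$. It is a linear subspace, hence closed, so $\tau(\bar A)\subset C$. By (1) with $\alpha=0$, we also have $C\subset\bar A$. Consequently
$$C=\bar A\cap K^m,$$
and $C$ is a subalgebra of $K^m$ containing $1$.

If the $m$ classes are distinct, then $C$ separates the coordinates. Lagrange interpolation gives $C=K^m$, which means that the classes are linearly independent. This proves (a).

For (b), take $m=2$. Now $C$ is the diagonal of $K^2$. By (1), the element $x^{-e\alpha}g_\alpha^e=(c_{1,\alpha}^e,c_{2,\alpha}^e)$ lies in $\bar A\cap K^2=C$. Hence $c_{1,\alpha}^e=c_{2,\alpha}^e$. $\Box$

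For a class $\sigma$, let $G_\sigma$ be the set of generic points at which $\sigma$ occurs, and let $P_\sigma$ be the closure of $G_\sigma$.

**Theorem 5.** *Let $\sigma$ be a class of the chart $X$.*

*(a) $P_\sigma$ is an $n$-dimensional convex polyhedron with rational facet normals and fewer than $b(X)$ facets.*

*(b) The series of any expansion $\phi$ of class $\sigma$ define an expansion at every generic point of $P_\sigma$.*

*(c) For a unit $u\in A$, the leading term of $\phi(u)$ is the same at all these points. Its weight is an affine function $\lambda_{\sigma,u}$ with rational linear part, and this function depends only on $\sigma$ and $u$.*

**Proof.** Let $B=K[x_1^{\pm1},\dots,x_n^{\pm1}]$. Choose generators of $A$ and, for each of them, a non-trivial polynomial equation over $B$. Let $\Delta$ be the product of the leading coefficients of these equations. Every $g\in A$ is integral over the normal ring $B[1/\Delta]$. So its trace from $K(X)$ to $K(x)$ lies in this ring.

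Call *walls* the finitely many hyperplanes on which two terms of $\Delta$ have equal weight. Call *chambers* the non-empty open polyhedra on which a given term of $\Delta$ has strictly least weight. Generic points lie on no wall.

The geometric series for $1/\Delta$ in $K_w$ depends only on the chamber of $w$. Hence so does the series of the trace of $g$. This series is the sum of the $\phi(g)$ over all expansions $\phi$ at $w$. Let $m_\sigma(w)$ be the number of expansions of class $\sigma$ at $w$. Taking constant terms, we see that the linear form
$$\sum_\sigma m_\sigma(w)\,\sigma$$
depends only on the chamber of $w$. By Proposition 4(a), so does each integer $m_\sigma(w)$. Thus $P_\sigma$ is a union of closures of chambers, and $G_\sigma$ is the set of its generic points.

Let $\phi$ have class $\sigma$. By Proposition 4(b), every series $\phi(g)$ satisfies the finiteness condition on weights at every point of $G_\sigma$. It then satisfies this condition on the convex hull of $G_\sigma$. Products of series do not depend on $w$, so $\phi$ is an expansion at every generic point of this hull. These points are dense in the hull, since it has non-empty interior.

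It follows that $P_\sigma$ is convex and that (b) holds. It also follows that $m_\sigma$ is constant on $G_\sigma$. Being a convex union of closures of chambers, $P_\sigma$ is a polyhedron whose facets lie in walls.

To count the facets, cross one of them at a point that lies on only one wall. Then $m_\sigma$ drops to zero. Since the total number of expansions is constant, some class $\sigma'$ is absent just inside $P_\sigma$ and present just outside. By convexity, $P_\sigma$ and $P_{\sigma'}$ lie on opposite sides of the wall, and their intersection spans it. So $\sigma'$ determines the facet. This proves (a).

For (c), let $cx^\alpha$ and $c'x^{\alpha'}$ be the leading terms of $\phi(u)$ and $\phi(u^{-1})$ at one point of $G_\sigma$. Their weights add up to zero there. Genericity gives $\alpha'=-\alpha$ and $v(c')=-v(c)$, so their weights add up to zero everywhere. At any $w\in G_\sigma$ we also have $v_w(\phi(u))+v_w(\phi(u^{-1}))=0$. Both terms must therefore be leading terms at $w$. The independence of $\phi$ follows from Proposition 4(b). $\Box$

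Next we bound $b(X)$ for the charts that we shall use.

**Lemma 6.** *Let $f_1,\dots,f_r\in K[z_1,\dots,z_n]$ be non-zero polynomials whose degrees add up to at most $D$. Let $a$ be an integer $n\times r$ matrix such that the functions $x_j=\prod_i f_i^{a_{ji}}$ are algebraically independent. Then there is an affine open set $X\subset\{f_1\cdots f_r\ne0\}$ that is a chart for $x_1,\dots,x_n$ and satisfies*
$$b(X)\le(2D-n)^n .$$
*The primitive facet normals of the $P_\sigma$ lie in a finite set that depends only on $a$ and $D$. So do the linear parts of the $\lambda_{\sigma,z_j}$, whenever $z_j$ is a unit on $X$.*

**Proof.** By the Cauchy–Binet formula,
$$J=f_1\cdots f_r\,\det\Big(\sum_i a_{ji}\,\frac{\partial f_i/\partial z_l}{f_i}\Big)_{j,l}$$
is a polynomial of degree at most $D-n$. It is non-zero by the Jacobian criterion. Put $h=Jf_1\cdots f_r$ and $X=\{h\neq0\}$. Then $X$ is a chart.

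To bound $b(X)$ we may work over $\mathbb C$. The variety $X$ is the complement in $\mathbb P^n$ of the zero set of a form $H$ of degree at most $2D-n+1$. By Dimca and Papadima [9, Theorem 1], $X$ is obtained up to homotopy from a generic hyperplane section by attaching $n$-cells. The number of these cells is the degree of the polar map $\operatorname{grad}H:X\to\mathbb P^n$, which is at most $(2D-n)^n$ by Bézout's inequality. The hyperplane section is affine of dimension $n-1$, so it has no homology in degree $n$. This gives the bound.

Let $u$ be one of the generators $z_1,\dots,z_n,1/h$ of $K[X]$. The rational functions $u,x_1,\dots,x_n$ have degrees bounded in terms of $a$ and $D$. The number of their monomials of degree at most $k$ grows like $k^{n+1}$, while these monomials span a space of dimension $O(k^n)$. So they satisfy a non-trivial relation of bounded degree, which must involve $u$.

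If we use these relations to define $\Delta$, its degree is bounded. The facet normals are proportional to differences of exponents of $\Delta$, so there are finitely many possibilities for them.

Finally, let $u$ be a unit and let $\alpha$ be the leading exponent of $\phi(u)$. Two terms $cx^\beta u^k$ and $c'x^{\beta'}u^{k'}$ of the relation have equal valuation under $\phi$. Genericity gives $\beta+k\alpha=\beta'+k'\alpha$, with $k\ne k'$. This leaves finitely many possibilities for $\alpha$. $\Box$

**Proposition 7.** *Let $Y\subset(K^*)^r$ be irreducible of dimension $n$, with coordinate functions $y_1,\dots,y_r$. There is an integer $n\times r$ matrix $a$ with the following properties. The functions $x_j=\prod_iy_i^{a_{ji}}$ are algebraically independent on $Y$. If an open set $X\subset Y$ is a chart for them, then $\operatorname{Trop}(Y)$ has size at most $b(X)$.*

**Proof.** Choose $a$ so that $p\mapsto ap$ is injective on each polyhedron in (T3). The points $p\in\operatorname{Trop}(Y)$ for which $w=ap$ is generic are then dense in $\operatorname{Trop}(Y)$.

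For such a point $p$, (T1) gives a point $\zeta$ of $Y$ over a valued extension with $v(\zeta)=p$. Since $w$ is generic, every non-zero Laurent polynomial $h$ satisfies $v(h(x(\zeta)))=v_w(h)<\infty$. Hence the $x_j(\zeta)$ are algebraically independent over $K$. So the $x_j$ are algebraically independent, and $\zeta$ is a generic point of $Y$.

The point $\zeta$ thus defines a valuation on $K(Y)$ that extends $v_w$ on $K(x)$. All extensions of a valuation to an algebraic closure are conjugate [11], and $K_w$ is algebraically closed. This valuation is therefore $v_w\circ\phi$ for some expansion $\phi$ at $w$. If $\sigma$ is the class of $\phi$, then $p=\lambda_\sigma(w)$, where $\lambda_\sigma=(\lambda_{\sigma,y_1},\dots,\lambda_{\sigma,y_r})$.

Conversely, an expansion $\phi$ of class $\sigma$ at $w$ gives the point $(\phi(y_1),\dots,\phi(y_r))$ of $Y$ over $K_w$. So $\lambda_\sigma(w)\in\operatorname{Trop}(Y)$. Taking closures, we obtain
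$$\operatorname{Trop}(Y)=\bigcup_\sigma\lambda_\sigma(P_\sigma).$$
The assertion now follows from Proposition 4(a) and Theorem 5. $\Box$

**Theorem 8.** *Let $K$ be an algebraically closed valued field of residue characteristic zero. Let $V\subset(K^*)^n$ be defined by any number of polynomials of degree at most $d$. Then $\operatorname{Trop}(V)$ has size at most $(2(n+1)d+n)^n$.*

**Proof.** We may assume that $V\ne(K^*)^n$. Each generic linear combination of the equations lowers the dimension of the set of common zeros outside $V$. So $V$ is defined by $n+1$ non-zero polynomials $f_0,\dots,f_n$ of degree at most $d$.

Let $Y\subset(K^*)^{2n+1}$ be the graph of $(f_0,\dots,f_n)$ over the open set $\{z_1\cdots z_nf_0\cdots f_n\ne0\}$. Apply Proposition 7, and Lemma 6 with $D=n+(n+1)d$. They show that $\operatorname{Trop}(Y)=\bigcup_\sigma Q_\sigma$ has size at most $(2(n+1)d+n)^n$. Write its points as $(p,u)\in\mathbb R^n\times\mathbb R^{n+1}$, and let $\pi(p,u)=p$. We claim that
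$$p\in\operatorname{Trop}(V)\iff \sup\{\min_i u_i \mid (p,u)\in\operatorname{Trop}(Y)\}=+\infty. \tag{2}$$

Let $T\in\mathbb R$. A point of $V$ can be perturbed, without changing its valuation, so that all $f_i$ become non-zero and have valuation at least $T$. Thus $\pi(\operatorname{Trop}(Y)\cap\{\min_i u_i\ge T\})$ contains $v(V)$. It is a finite union of polyhedra, hence closed, so it contains $\operatorname{Trop}(V)$.

Now let $p\notin\operatorname{Trop}(V)$, and choose a Laurent polynomial $h$ as in (T2). By the Nullstellensatz, $h^k=\sum_i h_if_i$ for some $k$ and some Laurent polynomials $h_i$. At all points $\zeta$ of valuation $p$, over any valued extension, $v(h(\zeta))$ has one fixed finite value and the $v(h_i(\zeta))$ are bounded below. So $\min_i v(f_i(\zeta))$ is bounded above. Together with (T1), this proves (2).

The function $\min_iu_i$ is unbounded above on a non-empty fibre of $\pi|_{Q_\sigma}$ exactly when the recession cone of $Q_\sigma$ contains a vector $(0,u)$ with all $u_i>0$. This condition does not depend on the fibre. By (2), $\operatorname{Trop}(V)$ is the union of the sets $\pi(Q_\sigma)$ for which it holds. $\Box$

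**Example 9.** For $d\ge7$ and $n\ge8$, put $b=\lfloor(d-3)/2\rfloor$ and $m=\lfloor(n+1)/3\rfloor$. We construct a variety $V$ as in Theorem 8 such that *every polyhedral complex with support $\operatorname{Trop}(V)$ has at least $b^{(m-1)(m-2)/2}$ vertices.*

We use the variables $y_1,\dots,y_m$, $s_1,\dots,s_m$ and $z_1,\dots,z_{m-1}$, and set any remaining variables equal to $1$. Rescale $v$ so that some $t\in K$ has $v(t)=1$. Let $\varepsilon\in K^*$, and put
$$p_0=t,\qquad p_j=(z_j-1)/\varepsilon\quad(0<j<m),\qquad p_m=1.$$
Let $\ell_1,\dots,\ell_{b+2}$ be the Lagrange polynomials for the nodes $1,\dots,b+2$. Define $V$ by the equations
$$\prod_{k=1}^{b+2}(s_j-k)=0,\qquad y_jp_j=p_{j-1}\sum_{k=1}^{b+2}\ell_k(s_j)\,y_j^{k-1}\qquad(1\le j\le m).$$
Their degrees are at most $2b+3\le d$. They say that $a_j=s_j-2$ lies in $\{-1,\dots,b\}$ and that $p_j=t\,y_1^{a_1}\cdots y_j^{a_j}$.

Fix a bounded open set $W\subset\mathbb R^m$. If $v(\varepsilon)$ is large, all $s_j$ and $z_j$ have valuation zero whenever $v(y)\in W$. Over $W$, the set $\operatorname{Trop}(V)$ is then the union of the hyperplanes
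$$1+\langle a,w\rangle=0,\qquad 0\ne a\in\{-1,\dots,b\}^m,$$
in $\mathbb R^m\times\{0\}$. Choose $W$ so that it contains all points given by
$$w_1=1,\qquad w_j=1+bw_{j-1}+\sum_{i\le j-2}a_{ji}w_i\quad(j\ge2),\qquad a_{ji}\in\{0,\dots,b-1\}.$$

Since $w_j>bw_{j-1}$, induction gives $w_j>(b-1)(w_1+\dots+w_{j-1})$. So $w$ determines the digits $a_{ji}$, and we obtain $b^{(m-1)(m-2)/2}$ distinct points. Each of them lies on $m$ of the hyperplanes with independent normals. Near such a point, $\operatorname{Trop}(V)$ is not invariant under translations in any direction. The point therefore cannot lie in the relative interior of a cell of positive dimension, so it is a vertex.

We turn to the real case. Let $R$ be a real closed field with a *convex* valuation, meaning that $0<a\le b$ implies $v(a)\ge v(b)$. For a semialgebraic set $S\subset R_{>0}^n$, let $\operatorname{Trop}(S)$ be the closure of $v(S)$. For every real closed, convexly valued extension $R'$ of $R$ we have
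$$v(S(R'))\subset\operatorname{Trop}(S). \tag{3}$$
Indeed, a point $z\in S(R')$ lies in boxes with corners in $R_{>0}^n$ whose valuations are arbitrarily close to $v(z)$. By Tarski's transfer principle, $S$ meets each of these boxes.

By (3), we may pass to a countable real closed subfield and then to its completion, which is again real closed and convexly valued. Then $K=R[\sqrt{-1}]$ satisfies our earlier assumptions.

Let $R_w\subset K_w$ be the field of series with coefficients in $R$. We order it by the sign of the leading coefficient. Then $x_j>0$, and $v_w$ is convex. Since $R_w[\sqrt{-1}]=K_w$ is algebraically closed, $R_w$ is real closed.

**Lemma 10.** *Let $g=g_1\cdots g_r\in R[z_1,\dots,z_n]$ have degree at most $E$. Let $U$ be the set of points of $R^n_{>0}$ at which the sign vector of $(g_1,\dots,g_r)$ belongs to a given subset of $\{\pm1\}^r$, and suppose that $U\neq\emptyset$. Then there are sets $Z_1,Z_2,\ldots\subset\operatorname{Trop}(U)$ with the following properties.*

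*(a) Each $Z_q$ has size at most $(2(n+2)E+n)^n$, with slopes in a finite set that depends only on $n$ and $E$.*

*(b) For every $z^*\in U$, the distance from $v(z^*)$ to $Z_q$ tends to zero as $q\to\infty$.*

**Proof.** Fix $q$ and put $m=(n+1)q+2E$. For generic $w$, consider over $R_w$ the functions
$$\ell(z)=1+\sum_jx_jz_j,\qquad \Phi(z)=\frac{g(z)^2\,(z_1\cdots z_n)^q}{\ell(z)^m}.$$
The map $z\mapsto y=(1,z)/\ell(z)$ identifies the positive orthant with an open simplex. It turns $\Phi$ into the polynomial $G(y)^2(y_0\cdots y_n)^q$, where $G$ is the homogenization of $g$ in degree $E$. This polynomial is positive on the image of $U(R_w)$ and vanishes on the boundary of that image. A polynomial attains its maximum on a non-empty closed bounded semialgebraic set [8]. So $\Phi$ attains a maximum on $U(R_w)$, at some point $\zeta$.

At $\zeta$ we have $2\,\partial_jg/g+q/z_j=mx_j/\ell$. Define polynomials of degree at most $E$ by
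$$h_j=qg+2z_j\,\partial_jg\quad(1\le j\le n),\qquad h_0=mg-\sum_{j=1}^nh_j .$$
At $\zeta$ they satisfy $h_j=mg\,x_jz_j/\ell$ and $h_0=mg/\ell\neq0$. Hence
$$x_j=\frac{h_j(\zeta)}{\zeta_j\,h_0(\zeta)}\qquad(1\le j\le n). \tag{4}$$

The rational functions $h_j/(z_jh_0)$ are the coordinates of the polar map of $G^2(y_0\cdots y_n)^q$, and they do not depend on $w$. By (4), they are algebraically independent over $K$, and so are the $\zeta_j$. Apply Lemma 6 to these functions and to the polynomials $z_1,\dots,z_n,h_0,\dots,h_n,g$, with $D=n+(n+2)E$. We obtain a chart $X$ with
$$b(X)\le(2(n+2)E+n)^n,$$
on which all $z_j$ and all $g_i$ are units. By (4), the substitution $z\mapsto\zeta$ is an expansion of $X$ at $w$.

Call a class $\sigma$ *admissible* if it contains an expansion $\phi$, at some point $w$, with $\phi(z)\in U(R_w)$. Let $\lambda_\sigma=(\lambda_{\sigma,z_1},\dots,\lambda_{\sigma,z_n})$, and put
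$$Z_q=\bigcup_{\sigma\text{ admissible}}\lambda_\sigma(P_\sigma).$$
By Theorem 5, the series $\phi(z_j)$ define a point over $R_{w'}$ for every generic $w'\in P_\sigma$. The leading terms of the $\phi(z_j)$ and the $\phi(g_i)$ do not change with $w'$, so this point lies in $U(R_{w'})$. Now (3) gives $Z_q\subset\operatorname{Trop}(U)$. Assertion (a) follows from Proposition 4, Theorem 5 and Lemma 6.

For (b), let $p=v(z^*)$ and $\eta>0$. Choose a generic $w$ with $\|w+p\|\le\eta$. Let $\zeta$ be a maximum point as above, and put $p'=v_w(\zeta)\in Z_q$. Set
$$t_0=0,\qquad t_j=p'_j+w_j\quad(1\le j\le n),\qquad \mu=\min_{0\le j\le n}t_j .$$
All summands of $\ell(\zeta)$ are positive, so $v_w(\ell(\zeta))=\mu\le0$.

Let $\kappa$ be the least valuation of a coefficient of $g$. Since $p'_j\ge\mu-\|w\|$, we have $v_w(g(\zeta))\ge\kappa+E(\mu-\|w\|)$. Therefore
$$
\begin{aligned}
v_w(\Phi(\zeta))&\ge 2\kappa-2E\|w\|+q\sum_{j=0}^n(t_j-\mu)-q\sum_{j=1}^nw_j\\
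&\ge 2\kappa-2E\|w\|+q\,\|p'+w\|-q\sum_{j=1}^nw_j .
\end{aligned}
$$
On the other hand, $v_w(\ell(z^*))\ge-\eta$, so
$$v_w(\Phi(z^*))\le2v(g(z^*))-q\sum_{j=1}^nw_j+(nq+m)\eta .$$
Since $\Phi(\zeta)\ge\Phi(z^*)>0$, convexity gives $v_w(\Phi(\zeta))\le v_w(\Phi(z^*))$. Thus
$$q\,\|p'+w\|\le2\big(v(g(z^*))-\kappa+E\|w\|\big)+(nq+m)\eta .$$
Letting $\eta\to0$ with $q$ fixed, we obtain
$$\operatorname{dist}(p,Z_q)\le\frac2q\big(v(g(z^*))-\kappa+E\|p\|\big).\qquad\Box$$

**Lemma 11.** *Let $Z\subset\mathbb R^n$ be closed. Let $Z_1,Z_2,\ldots\subset Z$ have size at most $N$, with slopes in a fixed finite set. Suppose that $\operatorname{dist}(p,Z_k)\to0$ for all $p$ in a dense subset of $Z$. Then $Z$ has size at most $N$.*

**Proof.** We use Hoffman's bound [16]: for each matrix $M$ there is a constant $\gamma$ such that, whenever $Mw\ge c$ is solvable, every $w_0$ is within distance $\gamma\|(c-Mw_0)^+\|$ of a solution.

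Pass to a subsequence along which the number of pieces and their slopes are constant. Consider one sequence of pieces
$$C_k=\{Lw+b_k\mid Mw\ge c_k\}.$$
After passing to a further subsequence, $\operatorname{dist}(0,C_k)$ either tends to infinity or stays bounded. In the first case we discard these pieces. In the second case we translate $w$ so that $c_k\le0$ and $b_k$ is bounded. We may then assume that $b_k\to b$ and $c_k\to c$, where entries of $c$ may be $-\infty$. Omitting the corresponding inequalities, put
$$C=\{Lw+b\mid Mw\ge c\}.$$

By Hoffman's bound, every solution of $Mw\ge c$ is a limit of solutions of $Mw\ge c_k$. Hence $C\subset Z$.

Conversely, suppose that points $p_k\in C_k$ converge to $p$ along a subsequence. Apply Hoffman's bound with $w_0=0$ to the systems $Mw\ge c_k$, $Lw=p_k-b_k$. It gives a bounded sequence of solutions, and a limit point of this sequence shows that $p\in C$.

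Carry this out for each sequence of pieces. The union of the resulting sets $C$ is a closed subset of $Z$ that contains the given dense subset. So it equals $Z$. $\Box$

**Theorem 12.** *Let $R$ be a real closed field with a convex valuation. Let $S\subset R_{>0}^n$ be defined by a Boolean combination of sign conditions on $s$ polynomials of degree at most $d$. Then $\operatorname{Trop}(S)$ has size at most $(8(n+2)(sd+n))^n$.*

**Proof.** We may assume that $S$ is non-empty and that its defining polynomials $f_1,\dots,f_s$ are non-constant. Let $F\subset S$ be finite and non-empty. We first construct a set $U$ as in Lemma 10, with $E=4sd+2n$, such that
$$F\subset U\quad\text{and}\quad v(U)\subset v(S). \tag{5}$$

Choose $\rho\in R_{>0}$ so that $F$ lies in the open box $\Omega=(\rho,1/\rho)^n$. Choose $\delta\in R_{>0}$ smaller than every non-zero value $|f_i(z^*)|$ with $z^*\in F$. For $z^*\in F$, let $e_i$ be the sign of $f_i(z^*)$. For $0<\varepsilon<\delta$, define
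$$
\begin{aligned}
S^*&=\{z\in\bar\Omega\mid f_i(z)=0\text{ if }e_i=0,\ \ e_if_i(z)\ge\delta\text{ otherwise}\},\\
U^*&=\{z\in\Omega\mid |f_i(z)|<\varepsilon\text{ if }e_i=0,\ \ e_if_i(z)>\delta\text{ otherwise}\}.
\end{aligned}
$$
Then $z^*\in S^*\subset S$ and $z^*\in U^*$.

Consider the points of $\bar\Omega$ that satisfy the inequalities of $S^*$ and have distance at least $\rho/2$ from $S^*$. They form a closed bounded semialgebraic set, on which the $f_i$ with $e_i=0$ have no common zero. So for small $\varepsilon\in R_{>0}$, this set does not meet $U^*$.

Every $z\in U^*$ is then within $\rho/2$ of some $z'\in S^*$. The ratios $z_j/z'_j$ lie between $1/2$ and $3/2$, so $v(z)=v(z')$.

Choose one $\varepsilon$ that works for all $z^*\in F$. Let $g$ be the product of all the polynomials $f_i\pm\delta$, $f_i\pm\varepsilon$, $z_j-\rho$ and $z_j-1/\rho$. It has degree at most $4sd+2n$ and vanishes nowhere on $F$. Let $U$ be the union of the sets $U^*$, with the zeros of $g$ removed. It is a union of strict sign conditions on the factors of $g$, and it satisfies (5).

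Now choose a sequence of points of $S$ whose valuations are dense in $\operatorname{Trop}(S)$. Apply (5) and Lemma 10 to its first $k$ points. We obtain a subset of $\operatorname{Trop}(S)$ that comes within $1/k$ of each of their valuations. Its slopes lie in a finite set independent of $k$, and its size is at most
$$\big(2(n+2)(4sd+2n)+n\big)^n\le\big(8(n+2)(sd+n)\big)^n .$$
Lemma 11 completes the proof. $\Box$
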